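\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cG}{\mathcal{G}_{n,k}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Odd girth and generalised Andr\'asfai graphs]{The minimum degree threshold for homomorphisms into generalised Andr\'asfai graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Messuti and Schacht asked whether every $n$-vertex graph with odd girth at least $2k+1$ and minimum degree bigger than $\frac{\ell n}{(2k-1)(\ell-1)+2}$ is homomorphic to the generalised Andr\'asfai graph $F_{\ell-1,k}$. They proved this for $\ell=3$, and Lu and Wang proved it for $\ell=4$. Ebsen and Schacht showed that for $k\ge4$ it fails when $\ell$ is large. We settle the question for all $k\geq4$ and all $\ell$: the answer is positive precisely for $\ell\le 2k-3$ if $k$ is odd, and for $\ell\le 6k-9$ if $k$ is even. Hence the minimum degree threshold for a homomorphism into some generalised Andr\'asfai graph is $\frac{n}{2k-2}$ for odd $k$ and $\frac{3n}{6k-4}$ for even $k$. More generally, we show that in edge-maximal graphs with minimum degree bigger than $\frac{n}{2k-1}$ the only obstructions are certain subdivisions of $K_4$.
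\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. A graph $G$ is \emph{homomorphic} to a graph $H$ if some map $V(G)\to V(H)$ sends edges to edges. It has \emph{odd girth} at least $2k+1$ if none of its odd cycles is shorter than $2k+1$. Such a graph is \emph{edge-maximal} if this property is lost whenever an edge is added.

For $k\ge2$ and $\ell\ge1$ put $N_\ell=(2k-1)(\ell-1)+2$. The \emph{generalised Andr\'asfai graph} $F_{\ell,k}$ has vertex set $\ZZ/N_\ell\ZZ$, and two vertices are adjacent if their difference is one of
\[
 \tfrac12(N_\ell-\ell+1),\ \dots,\ \tfrac12(N_\ell+\ell-1)\,.
\]
This graph is $\ell$-regular and $3$-colourable, and its odd girth is at least $2k+1$. For $\ell=1,2,3$ we obtain $K_2$, the cycle $C_{2k+1}$, and the M\"obius ladder $M_{4k}$. The ratio
\begin{equation}\label{eq:ratio}
 \frac{\ell}{N_\ell}=\Big(2k-1-\frac{2k-3}{\ell}\Big)^{-1}
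\end{equation}
decreases strictly to $\frac1{2k-1}$ as $\ell$ grows. Messuti and Schacht~\cite{MS} asked for which $k,\ell\ge2$ the following statement is true.
\begin{quote}
$S(k,\ell)$: \emph{Every $n$-vertex graph with odd girth at least $2k+1$ and minimum degree bigger than $\ell n/N_\ell$ is homomorphic to $F_{\ell-1,k}$.}
\end{quote}
The degree condition cannot be weakened, because $F_{\ell,k}$ is not homomorphic to $F_{\ell-1,k}$ (see~\cite[Proposition~2.2]{ES}).

The statement $S(k,2)$ goes back to Andr\'asfai, Erd\H os, and S\'os~\cite{AES}. For triangle-free graphs, the work of H\"aggkvist~\cite{Ha} and Jin~\cite{Jin} shows that $S(2,\ell)$ holds exactly for $\ell\le10$. Letzter and Snyder~\cite{LS} proved $S(3,\ell)$ for all $\ell$, extending results of H\"aggkvist and Jin~\cite{HJ} and of Brandt and Ribe-Baumann~\cite{BRB}. For arbitrary $k$, the main theorem of~\cite{MS} is $S(k,3)$, and Lu and Wang~\cite{LW} recently obtained $S(k,4)$.

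\begin{theorem}[Messuti \& Schacht; Lu \& Wang]
Let $k\ge2$ and let $G$ be an $n$-vertex graph with odd girth at least $2k+1$. If $\delta(G)>\frac{3n}{4k}$, then $G$ is homomorphic to $C_{2k+1}$. If $\delta(G)>\frac{4n}{6k-1}$, then $G$ is homomorphic to $M_{4k}$.\qed
\end{theorem}

Ebsen and Schacht~\cite{ES} showed that minimum degree $(\frac1{2k-1}+\varepsilon)n$ guarantees a homomorphic image of bounded order with odd girth at least $2k+1$. They also showed that $S(k,\ell)$ is false for $k\ge4$ and large $\ell$. We decide all remaining cases. Set
\[
 L_k=\begin{cases}2k-3&\text{if $k$ is odd,}\\ 6k-9&\text{if $k$ is even.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $k\ge4$ and $2\le\ell\le L_k$. If an $n$-vertex graph $G$ has odd girth at least $2k+1$ and
\[
 \delta(G)>\frac{\ell n}{(2k-1)(\ell-1)+2}\,,
\]
then $G$ is homomorphic to $F_{\ell-1,k}$. For every $\ell>L_k$ there are graphs which satisfy these two conditions and are not homomorphic to $F_{m,k}$ for any $m$.
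\end{theorem}

For $\ell=L_k$ the degree condition reads $\delta(G)>\frac{n}{2k-2}$ if $k$ is odd and $\delta(G)>\frac{3n}{6k-4}$ if $k$ is even. In particular, these conditions imply $3$-colourability for every $k\ge4$. For sufficiently large $k$, B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk, and Skokan~\cite{BFMPS} proved $3$-colourability under a weaker degree condition.

The new part of Theorem~\ref{thm:main} is the first assertion. The second one comes from the construction of Ebsen and Schacht~\cite[Section~5]{ES}, who blow up graphs of the following kind.

\begin{definition}
Fix $k$, and let $a,b,c\ge2$ satisfy $a+b+c\le2k+1$. The graph $T(a,b,c)$ is the subdivision of $K_4$ in which a \emph{centre} $z$ is joined to three \emph{corners} $\alpha,\beta,\gamma$ by \emph{spokes} of lengths $a,b,c$, and the corners are joined by \emph{arcs} $\alpha\beta$, $\alpha\gamma$, $\beta\gamma$ of lengths
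\[
 2k+1-a-b\,,\qquad 2k+1-a-c\,,\qquad 2k+1-b-c\,.
\]
The three $(2k+1)$-cycles consisting of two spokes and an arc are the \emph{faces}, and the cycle formed by the arcs is the \emph{rim}.
\end{definition}

We derive Theorem~\ref{thm:main} from the next result, which covers the whole range $\delta(G)>\frac n{2k-1}$.

\begin{theorem}\label{thm:structure}
Let $k\ge3$ and let $G$ be an edge-maximal $n$-vertex graph with odd girth at least $2k+1$ and $\delta(G)>\frac n{2k-1}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is homomorphic to $F_{\ell-1,k}$ for every $\ell\ge2$ with $\delta(G)>\ell n/N_\ell$.
\item[(ii)] $G$ contains an induced copy $T$ of some $T(a,b,c)$ with $a,b,c\ge3$ and $a+b+c\in\{2k,2k+1\}$. Moreover, for every $x\in V(G)$ there is $t\in V(T)$ with $N_G(x)\cap V(T)\subseteq N_T(t)$.
\end{enumerate}
\end{theorem}

For $k=3$ alternative (ii) is impossible, so we recover the theorem of Letzter and Snyder. Our proof builds on several earlier ideas. The use of edge-maximal graphs and of an extremal subdivision of $K_4$ is taken from~\cite{MS}. Excluding induced $6$-cycles, and showing that every vertex has a neighbour on every $7$-cycle, are steps of the proof for $k=3$ in~\cite{LS}. The main new step is Lemma~\ref{lem:wheel}, on odd wheels.

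\section{Forbidden subgraphs}

From now on $k\ge3$ and $g=2k+1$. Let $\cG$ be the set of graphs satisfying the assumptions of Theorem~\ref{thm:structure}. Throughout this section $G\in\cG$, and $u\sim v$ means that $u$ and $v$ are adjacent. Every odd closed walk in $G$ has length at least $g$. We also use the following three facts.
\begin{enumerate}
\item[(C)] A closed walk of length $g$ is an induced cycle. Any two neighbours of a vertex on such a cycle have distance two on it, so there are at most two of them.
\item[(M)] Any two non-adjacent vertices are joined by a walk of length $2k-2$.
\item[(D)] For every list of at least $m(2k-1)$ vertices, repetitions allowed, some vertex is adjacent to at least $m+1$ entries.
\end{enumerate}
They follow from the odd girth, from edge-maximality, and from the degree condition, respectively.

\begin{lemma}\label{lem:theta}
Let $P=p_0\dots p_{2k-1}$ and $Q=q_0\dots q_{2k-1}$ be walks in $G$ such that $p_0=q_0$ and $p_{2k-1}=q_{2k-1}$, and these two vertices have a common neighbour.
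\begin{enumerate}
\item[(a)] If a vertex is adjacent to $p_{i-1}$, $p_{i+1}$, and $q_j$, then $j=i\pm1$.
\item[(b)] After possibly exchanging $P$ and $Q$, such a vertex exists with $1\le i,j\le2k-2$.
\end{enumerate}
\end{lemma}

Part (a) is close to~\cite[Lemma~2.2]{LW}.

\begin{proof}
Let $x$ be as in (a). If $i+j$ is even, then $p_0\dots p_{i-1}xq_j\dots q_0$ and $xp_{i+1}\dots p_{2k-1}q_{2k-2}\dots q_jx$ are odd closed walks of total length $4k<2g$, which is impossible. So $i+j$ is odd. Then the walks $p_0\dots p_{i-1}xq_j\dots q_{2k-1}$ and $q_0\dots q_jxp_{i+1}\dots p_{2k-1}$ have the odd lengths $2k\pm(i-j)$. Both lengths are at least $2k-1$, and (a) follows.

By (D), some vertex is adjacent to three of $p_0,\dots,p_{2k-1},q_1,\dots,q_{2k-2}$. As both $P$ and $Q$ extend to $g$-cycles, (C) yields (b).
\end{proof}

\subsection{Tetrahedra and cycles of length six}

A \emph{tetrahedron in $G$} is a homomorphism from some $T=T(a,b,c)$ into $G$. We denote vertices of $T$ and their images by the same symbols, and neighbours on $T$ are counted as vertices of $T$. To exhibit a tetrahedron it suffices to give six walks of the required lengths with $a,b,c\geq2$. Indeed, the rim is then a closed walk of odd length $3g-2(a+b+c)$, which forces $a+b+c\le g$. In particular:
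\begin{enumerate}
\item[(T)] If three vertices are joined to a vertex $v$ by walks of length two, and to each other by walks of length $2k-3$, then there is a tetrahedron with centre $v$.
\end{enumerate}

A tetrahedron in $G$ is \emph{extremal} if $a+b+c$ is as large as possible. Given an extremal tetrahedron, let $P=p_0\dots p_{g-a}$ run from $\alpha$ along an arc to $\beta=p_r$ and then along a spoke to $z$. Let $Q=q_0\dots q_{g-a}$ run in the same way through $\gamma=q_{r'}$. Thus $r=g-a-b\ge2$ and $r'=g-a-c\ge2$. The following statements, and their images under permutations of the corners, hold.
\begin{enumerate}
\item[(E1)] If $1\le i\le r$ and $i<j\le r'$, then no walk of length $j-i$ joins $p_i$ and $q_j$. Moreover, $\alpha$, $p_2$, $q_2$ have no common neighbour.
\item[(E2)] If a walk of length $d$ joins $p_i$ and $q_j$, and $i+j+d$ is odd, then $d\ge a$.
\item[(E3)] Every walk from the arc $\alpha\beta$ to the spoke $z\gamma$ has length at least $\min\{a,b\}$.
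\end{enumerate}
If (E1) failed, then $p_i$ or the common neighbour could replace the corner $\alpha$, and $a$ would increase. In (E2) the walk splits $P\cup Q$ into two odd closed walks of total length $2g-2a+2d$. In (E3) the ends of the walk are joined by one path using the arc $\alpha\gamma$ and by one using the arc $\beta\gamma$. These paths have different parities, since the rim is odd. So (E2) applies at $\alpha$ or at $\beta$.

A \emph{hole} is a closed walk $v_0\dots v_5v_0$ with $v_i\not\sim v_{i+3}$ for $i=0,1,2$.

\begin{lemma}\label{lem:short}
If an extremal tetrahedron has a spoke of length two, then $a=b=c=2$ and $G$ contains a hole.
\end{lemma}

\begin{proof}
Let $a=2$. By Lemma~\ref{lem:theta}, after possibly exchanging $\beta$ and $\gamma$, there is a vertex $x\sim p_{i-1},p_{i+1},q_j$ with $j=i\pm1$ and $1\le i,j\le 2k-2$.

If $i\ne r$, then replacing $p_i$ by $x$ gives an extremal tetrahedron with $p_i\sim q_j$. This contradicts (E1) if $i\le r$ and $j\le r'$. It gives a chord of a face if $i\ge r$ and $j\ge r'$, and it contradicts (E3) otherwise. Hence $i=r$.

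If $j\ge r'$, then (C), applied to the face containing $p_{r+1}$ and $q_j$, shows that
\begin{equation}\label{eq:type1}
 b=2\qquad\text{and}\qquad x\sim p_{2k-4},\,p_{2k-2},\,q_{2k-2}\,.
\end{equation}
If $j<r'$, then $j=r-1$ by (E1). Replacing the part of the rim between $p_{r-1}$ and $q_{r-1}$ that contains $\alpha$ by $p_{r-1}xq_{r-1}$ gives a closed walk of length $g+4-2c$. Therefore
\begin{equation}\label{eq:type2}
 c=2\qquad\text{and}\qquad x\sim p_{r-1},\,p_{r+1},\,q_{r-1}\,.
\end{equation}
If $b\ge3$ in~\eqref{eq:type2}, then $q_{r-1}$, $p_{r+1}$, $\gamma$ are the corners of a tetrahedron with centre $z$ and spokes of lengths $r+1$, $b-1$, $2$. One of its arcs is $q_{r-1}xp_{r+1}$. The spoke lengths sum to $g$, so in this case extremality gives $b=2k-3$ and $r=2$.

We have shown that a second spoke has length two. Relabel so that $a=b=2$, and suppose that $c\ge3$. Let $w_i$ be the vertex of the spoke $z\gamma$ at distance $i$ from $z$. By the above, one of the pairs $\{p_{2k-4},w_1\}$ and $\{p_1,w_{2k-4}\}$ has a common neighbour. Exchanging $\alpha$ and $\beta$, the same holds for one of $\{p_1,w_1\}$ and $\{p_{2k-4},w_{2k-4}\}$. (The pairs involving $w_{2k-4}$ arise only if $c=2k-3$.) In each of the four combinations, a walk of length four joins $p_1$ to $p_{2k-4}$ or $w_1$ to $w_{2k-4}$. This creates a closed walk of length $2k-1$. Hence $c=2$.

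Finally, assume that there is no hole. In case~\eqref{eq:type2} the closed walk $xq_{2k-4}\gamma q_{2k-2}zp_{2k-2}x$ forces $x\sim q_{2k-2}$, because faces have no chords. So in both cases $x$ is adjacent to the middle vertices of the spokes $z\beta$ and $z\gamma$. By (C) it is not adjacent to the middle vertex of $z\alpha$. By symmetry there is such a vertex for each spoke. These three vertices and the three middle vertices form a hole.
\end{proof}

\begin{lemma}\label{lem:C6}
The graph $G$ contains no hole. Consequently, if $X\subseteq V(G)$ and any two entries of a list $v_1,\dots,v_m$ with $m\ge2$ have a common neighbour in $X$, then all entries have a common neighbour in $X$.
\end{lemma}

\begin{proof}
Suppose that $a_0\dots a_5a_0$ is a hole. By (M) there are walks $P_i=P_i(0)\dots P_i(2k-2)$ from $a_i$ to $a_{i+3}$ for $i\in\ZZ/6\ZZ$, where $P_{i+3}$ is the reverse of $P_i$. Each of them extends to a $g$-cycle. By (D) some vertex $x$ has four neighbours on $P_0$, $P_1$, $P_2$, counted with multiplicity. In view of (C) we may rotate the indices so that $x\sim P_1(t-1),P_1(t+1)$ for some $1\le t\le2k-3$.

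Let $x\sim P_0(j)$. Lemma~\ref{lem:theta}(a) applied to the walks $a_0P_1$ and $P_0a_4$ gives $j\in\{t,t+2\}$. Applied to $P_1a_3$ and $a_1P_0$, it gives $j\in\{t-2,t\}$. Thus $j=t$. The same holds for $P_2$, and so $x\sim P_0(t),P_2(t)$.

Let $w_0\dots w_{4k-3}w_0$ be the closed walk formed by $P_0$ followed by $P_2$. The vertices $w_j$ and $w_{j+2k-1}$ have a common neighbour for $j=-1,0,t$, namely $a_4$, $a_1$, and $x$. As $k\ge3$, two of these three indices are of the form $j$ and $j+b$ with $2\le b\le2k-3$. We obtain a tetrahedron $T(2,b,2k-1-b)$ with centre $w_j$ and corners $w_{j+2k-1}$, $w_{j+b}$, $w_{j+b+2k-1}$. Its spoke lengths sum to $g\ge7$. So it is extremal, and it contradicts Lemma~\ref{lem:short}.

The second assertion is a standard consequence. A minimal sublist without a common neighbour in $X$ has at least three entries, say $v_1,v_2,v_3,\dots$. For $i=1,2,3$ some $x_i\in X$ is adjacent to all its entries except $v_i$. Then $v_1x_2v_3x_1v_2x_3v_1$ is a hole.
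\end{proof}

\begin{lemma}\label{lem:tetra}
If there is a tetrahedron in $G$, then alternative \textup{(ii)} of Theorem~\ref{thm:structure} holds.
\end{lemma}

\begin{proof}
Let $T$ be an extremal tetrahedron and put $e=g-a-b-c$. Then $T$ has $4k+e$ vertices, and its rim has length $g+2e$. By Lemmas~\ref{lem:short} and~\ref{lem:C6} all spokes, and hence all arcs, have length at least three. So $T$ has girth at least nine. For $x\in V(G)$ let $Z(x)$ be the set of vertices of $T$ whose images are adjacent to $x$.

Suppose that $p_i,q_j\in Z(x)$ lie on the rim. By (E2),
\begin{equation}\label{eq:parity}
 i\equiv j\pmod 2\,.
\end{equation}
We claim that
\begin{equation}\label{eq:equal}
 \text{if $i,j\ge1$, then $i=j$, $\ i\neq2$, and $i\le e+1$.}
\end{equation}
Let $i\le j$. The closed walk $z\dots\alpha\dots p_ixq_j\dots\gamma\dots z$ has the odd length $g+i+2-j$, so $j\le i+2$. Now (E1) gives $j=i$. If $i=2$, then one of the three diagonals of $\alpha p_1p_2xq_2q_1\alpha$ is present, and each of them yields a common neighbour of $\alpha,p_2,q_2$, contrary to (E1). Finally, shortening the rim through $x$ gives $g+2e-2i+2\ge g$. This proves~\eqref{eq:equal}.

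By (E3), any two members of $Z(x)$ lie on a common face or both lie on the rim. So either they have distance two in $T$, or, up to symmetry, they are $p_i$ and $q_i$ with $3\le i\le e+1$. We call a pair in $Z(x)$ \emph{remote} if it does not have distance two.

Suppose that $Z(x)$ contains a remote pair $p_i,q_i$ and a third vertex $w$. If $w$ is not on the rim, then it has distance two from both $p_i$ and $q_i$. These vertices are then adjacent to the same corner, so they are not remote. By (C) and~\eqref{eq:equal}, $w$ does not lie on the arcs $\alpha\beta$ and $\alpha\gamma$. If $w$ lies on the arc $\beta\gamma$, then by~\eqref{eq:parity} the three vertices cut the odd rim into three even paths. All cases are contradictory.

Hence, if $|Z(x)|\ge3$, then its members have pairwise distance two, and $Z(x)$ is the neighbourhood of one of the four vertices of degree three. Delete one neighbour of each of these four vertices. No vertex of $G$ is adjacent to three of the remaining $4k+e-4$ vertices, so (D) gives $e\le1$. Thus there are no remote pairs, and every $Z(x)$ is contained in some $N_T(t)$.

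If $x$ is the image of $t\in V(T)$, then $Z(x)\supseteq N_T(t)$, and by the girth of $T$ this implies $Z(x)=N_T(t)$. Therefore the homomorphism is an induced embedding.
\end{proof}

\subsection{Odd wheels}

For the rest of this section we assume that \emph{there is no tetrahedron in $G$}. For $z\in V(G)$ let $\Gamma_z$ be the graph on the vertices at distance two from $z$ in which $u$ and $v$ are adjacent, written $u\perp v$, if $G$ contains a walk of length $2k-3$ between them. If $u\perp v$, then $u$ and $v$ have no common neighbour in $G$. By (T) the graph $\Gamma_z$ is triangle-free. A longer odd cycle in $\Gamma_z$ corresponds to a subdivided odd wheel with hub $z$, and we shall exclude these as well.

\begin{lemma}\label{lem:wheel}
For every $z\in V(G)$ the graph $\Gamma_z$ is bipartite.
\end{lemma}

To keep track of parities we work in the bipartite double cover $\widetilde G=G\times K_2$. For $x\in V(\widetilde G)$ let $x^*$ be the other vertex with the same projection to $G$. When we speak about walks in $G$, we identify vertices with their projections.

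Fix a lift of $z$, again called $z$. The \emph{level} of a vertex of $\widetilde G$ is its distance from $z$. Levels of adjacent vertices differ by one, and we identify $V(\Gamma_z)$ with the set of vertices of level two. A \emph{chain} is a walk $Q=Q(0)\dots Q(g)$ from $z$ to $z^*$. No shorter walk joins $z$ to $z^*$, so $Q(t)$ has level $t$. Setting $Q^*(t)=Q(g-t)^*$ defines another chain $Q^*$. We write $x\le y$ if some chain passes through $x$ and then through $y$, allowing $x=y$. This is a transitive relation which is reversed by $*$. For vertices of level two, $u\perp v$ is equivalent to $u\le v^*$.

Facts (C) and (D) now take the following form.
\begin{enumerate}
\item[(C$'$)] If a vertex has more than one neighbour among $Q(j),Q^*(j)$ with $2\le j\le 2k-1$, then these neighbours are $Q(t\pm1)$ or $Q^*(t\pm1)$ for some $t$.
\item[(D$'$)] For every list $W$ of at least $m(2k-1)$ vertices of $\widetilde G$, some vertex $x$ is adjacent to at least $m+1$ entries of the concatenated list $W\cup W^*$. The same is then true for $x^*$.
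\end{enumerate}
We prepare the proof of Lemma~\ref{lem:wheel} with two lemmas on chains.

\begin{lemma}\label{lem:rung}
For any two chains $Q$ and $R$ one of the following holds.
\begin{enumerate}
\item[(a)] Some vertex of level two is adjacent to one of $Q(3),Q^*(3)$ and to one of $R(3),R^*(3)$.
\item[(b)] For some $3\le t\le2k-2$ and $R'\in\{R,R^*\}$, some vertex is adjacent to at least three of $Q(t-1)$, $Q(t+1)$, $R'(t-1)$, $R'(t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail. Let $W$ be the list of the $4k-4$ vertices $Q(j),R(j)$ with $2\le j\le2k-1$. By (C$'$), no vertex is adjacent to three entries of $W\cup W^*$, and no vertex of level two is adjacent to two of them. Let $X$ be the set of vertices of level two that are adjacent to one of them. Let $v_1,\dots,v_4$ be the vertices of level one on $Q,Q^*,R,R^*$.

For $i\ne j$ apply (D$'$) to $W$ together with $v_i$ and $v_j$. The resulting vertex may be assumed to be adjacent to $v_i$ or $v_j$, so it has level zero or two. As it is adjacent to three entries, it lies in $X$ and is adjacent to both $v_i$ and $v_j$. By Lemma~\ref{lem:C6} some $x\in X$ is adjacent to all of $v_1,\dots,v_4$. If, say, $x\sim Q(3)$, then $xQ(3)\dots Q(2k)x$ is a closed walk of length $2k-1$ in $G$, a contradiction.
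\end{proof}

\begin{lemma}\label{lem:three}
There are no chains $A$, $B$, $P$ such that $P(3)$ is adjacent to $A(2)$ and $B(2)$, and $A(s)\sim B^*(s-1)$ for some $3\le s\le2k-1$.
\end{lemma}

\begin{proof}
Suppose that such chains exist. The hypothesis is symmetric in $A$ and $B$, with $s$ replaced by $2k+2-s$. The vertices
\[
 u_0=A(2),\quad u_1=P^*(2),\quad u_2=B(2),\quad u_3=B^*(2),\quad u_4=A^*(2)
\]
satisfy $u_i\perp u_{i+1}$ for all $i\in\ZZ/5\ZZ$. As $\Gamma_z$ is triangle-free, they form an induced $5$-cycle in it. Any two of $z,u_0,u_2$ have a common neighbour, so by Lemma~\ref{lem:C6} there is a vertex $a\sim z,u_0,u_2$. Put $b=B^*(1)$, $c=A^*(1)$, and $e=P^*(1)$.

We begin with two observations. The first one is that
\begin{equation}\label{eq:obs1}
 \text{$A(t)$ and $B(t)$ have no common neighbour for $3\le t\le2k-1$.}
\end{equation}
Otherwise the edge $A(s)B(2k+2-s)$ of $G$ would lie on an odd closed walk of length
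\[
 3+|t-s|+|2k+2-s-t|=3+\max\{|2k+2-2s|,|2k+2-2t|\}\le2k-1\,.
\]
The second one is that
\begin{equation}\label{eq:obs2}
 \text{neither $A^*(3)$ and $b$, nor $B^*(3)$ and $c$, have a common neighbour.}
\end{equation}
Indeed, in $G$ the vertex $B(3)$ is joined by walks of length $2k-3$ to $b$ and, through the edge just mentioned, to $A(3)$. A common neighbour of $A^*(3)$ and $b$ would give such a walk from $A(3)$ to $b$. Then (T) would yield a tetrahedron with centre $a$. The other case is symmetric.

For $d\in\{a,e\}$ consider the list
\[
 W=\big(z,\ d,\ A(2),\dots,A(2k),\ B(2),\dots,B(2k),\ P(3),\dots,P(2k-1)\big)
\]
of length $3(2k-1)$. In $W\cup W^*$ the entries of level one are $b,c,d$, those of level two are $u_0,\dots,u_4$, and each level from $3$ to $2k-2$ contains six entries. By (D$'$) some vertex $x$ is adjacent to four entries.

\smallskip
\noindent\emph{Step 1: We may assume that $x$ has level two.}
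A neighbour of $z$ is adjacent to at most two of the $u_i$, and $z$ itself is adjacent to only three entries. So, unless $x$ or $x^*$ has level two, all entries adjacent to $x$ have levels between $2$ and $2k-1$. By (C$'$) two of them lie on the same chain, at levels $t\pm1$ say.

Then the sets $D=\{i: u_i\le x\}$ and $U=\{j: x\le u_j^*\}$ are non-empty, and $u_i\perp u_j$ for all $i\in D$ and $j\in U$. Hence one of them is a singleton. Passing to $x^*$ if necessary, we have $U=\{j\}$ and $D\subseteq\{j-1,j+1\}$. The chains $A^*,P,B^*,B,A$ pass through $u_0^*,\dots,u_4^*$, respectively, while $P^*(2k-2)$ lies below both $u_0^*$ and $u_2^*$. So $x$ is adjacent to just one entry of level $t+1$, and thus to three entries of level $t-1$. The chains $A,P^*,B,B^*,A^*$ pass through $u_0,\dots,u_4$, respectively, while $P(3)$ lies above both $u_0$ and $u_2$. It follows that $t-1\ge3$ and that the three entries are $P(t-1)$, $A(t-1)$, $B(t-1)$. This contradicts~\eqref{eq:obs1}.

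\smallskip
\noindent\emph{Step 2: The neighbours of $x$.}
The following table uses~\eqref{eq:obs2}.
\[
\begin{array}{l|cccccc}
 \text{if $x$ is adjacent to}&A(3)&B(3)&P(3)&A^*(3)&B^*(3)&P^*(3)\\ \hline
 \text{then $x\perp$}&u_4&u_3&u_1&u_0&u_2&u_0,u_2\\
 \text{and $x$ is not adjacent to}&c&b&e&a,b&a,c&a
\end{array}
\]
By~\eqref{eq:obs1}, $x$ is not adjacent to both $A^*(3)$ and $B^*(3)$. Since $\Gamma_z$ is triangle-free, $x$ is therefore adjacent to at most two entries of level three. If there are two, they belong to one of the pairs of chains
\[
 \{P,A\},\quad\{P,B\},\quad\{A^*,P^*\},\quad\{A^*,B\},\quad\{B^*,P^*\},\quad\{B^*,A\}\,.
\]
Each of these pairs excludes $b$ or $c$. Hence $x\sim d$ in every case.

\smallskip
\noindent\emph{Step 3: The choice $d=a$.}
Here $x$ is adjacent to three of $b$, $c$, $A(3)$, $B(3)$, $P(3)$. It is adjacent to at most one vertex from each of $\{c,A(3)\}$, $\{b,B(3)\}$, and $\{A(3),B(3)\}$. So for every triple of chains as in the lemma,
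\begin{equation}\label{eq:dagger}
 \text{$P(3)$ has a common neighbour with $A^*(1)$ or with $B^*(1)$.}
\end{equation}

\smallskip
\noindent\emph{Step 4: The choice $d=e$.}
If $s=2k-1$, then $B(3)\sim u_2,u_4$. In this case we first use Lemma~\ref{lem:C6} to choose $c=A^*(1)$ adjacent to $u_2$ as well. Symmetrically, if $s=3$, we choose $b$ adjacent to $u_0$. Now let $x$ be given by Steps~1 and~2 for $d=e$.

If $x$ is adjacent to only one entry of level three, then $x\sim b,c,P^*(3)$. Then $P(3)$ is joined to both $b$ and $c$ by walks of length $2k-3$ in $G$, contrary to~\eqref{eq:dagger}. So by symmetry $x$ is adjacent to $e$, $A^*(3)$, $c$, and one of $P^*(3)$ and $B(3)$.

Suppose that $x\sim P^*(3)$, so that $x\perp u_2$. If $s=2k-1$, then $c$ is a common neighbour of $x$ and $u_2$. If $s\le2k-2$, then $u_3\le A(s)\le A(2k-2)\le x^*$, and $xu_2u_3$ is a triangle in $\Gamma_z$. Both are impossible, and hence $x\sim B(3)$.

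Replace $A^*(1)$ and $A^*(2)$ by $e$ and $x$. The new triple of chains satisfies the hypothesis with $s=2k-1$. As $P(3)$ and $e$ have no common neighbour, \eqref{eq:dagger} shows that $P(3)$ and $b$ have one. Thus $b$, $B(3)$, and $P(5)$ are joined to $P(3)$ by walks of length two. In $G$ there is a walk of length $2k-5$ from $P(5)$ to $e$, which can be continued by $ezb$ or by $exB(3)$. There is also a walk of length $2k-3$ from $B(3)$ to $b$. By (T) we have a tetrahedron with centre $P(3)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wheel}]
Suppose that $u_0\dots u_{m-1}$ is a shortest odd cycle in $\Gamma_z$. Then $m\ge5$, the cycle is induced, and no vertex of $\Gamma_z$ has three neighbours on it. For $i\in\ZZ/m\ZZ$ fix a chain $Q_i$ through $u_i$ and $u_{i+1}^*$.

\smallskip
\noindent\emph{Case $m\ge9$.}
Apply Lemma~\ref{lem:rung} to $Q_0$ and $Q_4$. In outcome (b), the vertex of level $t-1$ on one of the two chains lies below the vertex of level $t+1$ on the other. So in both outcomes some vertex of $\Gamma_z$ is adjacent in $\Gamma_z$ to one of $u_0,u_1$ and to one of $u_4,u_5$. This gives a closed walk of length $5$, $7$, or $m-2$ in $\Gamma_z$, contrary to the choice of $m$.

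\smallskip
\noindent\emph{Case $m=7$.}
Let $W$ consist of $Q_0(1)$, $Q_1(1)$, and all $Q_i(j)$ with $2\le j\le2k-1$. This list has $14k-12\ge6(2k-1)$ entries, so some vertex $x$ is adjacent to seven entries of $W\cup W^*$. Each $u_i$ and each $u_i^*$ lies on exactly two of the fourteen chains $Q_j,Q_j^*$.

A vertex of level two lies below at most two of the $u_i^*$, so it is adjacent to at most $4+2$ entries. The vertex $z$ is adjacent to two entries. Applying this to $x$ and $x^*$, we see that all entries adjacent to $x$ have levels between $2$ and $2k-1$.

If two different levels occur, then the sets $D=\{i:u_i\le x\}$ and $U=\{j:x\le u_j^*\}$ are non-empty and completely joined in the cycle. So $|D|+|U|\le3$, and $x$ is adjacent to at most $2|D|+2|U|\le6$ entries. Hence all seven entries have the same level $t$. By (C$'$), $x$ is adjacent to exactly one of $Q_i(t)$ and $Q_i^*(t)$ for every $i$. Since seven is odd, the same alternative occurs for two consecutive indices. Passing to $x^*$ and $g-t$ if necessary, we get $x\sim Q_i(t),Q_{i+1}(t)$. Then $xQ_i(t)\dots u_{i+1}\dots Q_{i+1}(t)x$ is a closed walk in $G$ of length $2+(2k-1-t)+(t-2)=2k-1$, a contradiction.

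\smallskip
\noindent\emph{Case $m=5$.}
We say that $x$ can be \emph{substituted} for $Q(t)$ if replacing $Q(t)$ by $x$ gives a chain. If $t=2$ or $t=2k-1$, we also allow $Q(1)$ or $Q(2k)$, respectively, to be chosen anew. We claim that for every $i$ there is $s_i\in\{3,\dots,2k-1\}$ such that a single substitution, either for $Q_i(s_i)$ or for $Q_{i+2}(s_i-1)$, achieves
\[
 Q_i(s_i)\sim Q_{i+2}(s_i-1)\,.
\]

It suffices to treat $i=0$. Let $x$ be given by Lemma~\ref{lem:rung} for $Q_0$ and $Q_2$. The only edge of $\Gamma_z$ between $\{u_0,u_1\}$ and $\{u_2,u_3\}$ is $u_1u_2$. So in outcome (b) we must have $R'=Q_2$, and $x$ is adjacent to $Q_2(t-1)$, to $Q_0(t+1)$, and to one of $Q_0(t-1)$ and $Q_2(t+1)$. We substitute $x$ for $Q_0(t)$ or for $Q_2(t)$, accordingly. In outcome (a) there are four possibilities.
\begin{itemize}
\item If $x\sim Q_0(3),Q_2(3)$, we substitute $x$ for $Q_2(2)$.
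\item If $x\sim Q_0^*(3),Q_2^*(3)$, we substitute $x^*$ for $Q_0(2k-1)$.
\item If $x\sim Q_0(3),Q_2^*(3)$, then $xu_1u_2$ is a triangle in $\Gamma_z$, which is impossible.
\item If $x\sim Q_0^*(3),Q_2(3)$, let $A$ arise from $Q_0^*$ by substituting $x$ for $u_1$. Then $A$, $B=Q_1^*$, and $P=Q_2$ contradict Lemma~\ref{lem:three} with $s=3$.
\end{itemize}
This proves the claim.

Put $\varepsilon_i=0$ if the substitution for the index $i$ takes place in $Q_i$, and $\varepsilon_i=1$ if it takes place in $Q_{i+2}$. Rotate the indices so that $2s_i+\varepsilon_i$ is smallest for $i=0$, and let $s=s_0$ and $t=s_2$. Then $s\le t$. If the substitutions for the indices $0$ and $2$ both take place in $Q_2$, then $s<t$, so the affected levels $s-1$ and $t$ differ by at least two. We may therefore carry out both substitutions. Afterwards
\[
 Q_0(s)\sim Q_2(s-1)\,,\qquad Q_2(t)\sim Q_4(t-1)\,,\qquad Q_0(2)=Q_4^*(2)=u_0\,.
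\]
If $s=3$, then $(A,B,P)=(Q_2,Q_4^*,Q_0)$ contradicts Lemma~\ref{lem:three}. If $t=2k-1$, then so does $(Q_0,Q_2^*,Q_4^*)$. Otherwise $4\le s\le t\le2k-2$, and
\[
 Q_0(4)\dots Q_0(s)\,Q_2(s-1)\dots Q_2(t)\,Q_4(t-1)\dots Q_4(2k-3)
\]
is a walk of length $2k-3$. Now (T), applied to $z$, $Q_0(4)$, and $Q_4^*(4)$, yields a tetrahedron with centre $u_0$. This is the final contradiction.
\end{proof}

\subsection{Odd cycles avoiding a neighbourhood}

We return to $G$, still assuming that there is no tetrahedron in it. A \emph{spider at $z$} consists of three pairs $(v_1,u_1)$, $(v_2,u_2)$, $(v_3,u_3)$ such that $v_1,v_2,v_3\in N(z)$, and $u_i\sim v_j$ holds if and only if $i=j$.

\begin{lemma}\label{lem:spider}
The graph $G$ contains no spider.
\end{lemma}

\begin{proof}
Given a spider at $z$, fix a proper $2$-colouring of $\Gamma_z$. We may assume that $u_1$ and $u_2$ have the same colour. Consider the walks $p_0\dots p_{2k-1}$ from $v_1$ to $v_2$. In each of them $p_1\perp p_{2k-2}$, so these two vertices have different colours. We give the walk the colour of $p_1$. Thus two such walks have the same colour if they share the second or the penultimate vertex.

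By (M) there are such walks $P$ and $Q$ with $p_1=u_1$ and $q_{2k-2}=u_2$. Their colours differ. By Lemma~\ref{lem:theta} we can replace one inner vertex of one of them, which preserves its colour, so that some inner vertices $p_i$ and $q_j$ with $j=i\pm1$ become adjacent. Using this edge we find a walk of length $2k-1$ that starts along one of the two walks and ends along the other. So their colours agree, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dominate}
For every $z\in V(G)$ the graph $G-N(z)$ is bipartite.
\end{lemma}

\begin{proof}
Otherwise, let $D=d_0\dots d_{m-1}d_0$ be a shortest odd closed walk on which some vertex of $G$ has no neighbour. Then $D$ is an induced cycle and $m\ge7$. As $G$ is connected by (M), there is a vertex $x$ at distance exactly two from $D$. Let $y$ be a neighbour of $x$ that has a neighbour on $D$. Since $m$ is odd and $G$ is triangle-free, we can label $D$ so that $y\sim d_0$ and $y\not\sim d_2$. Then $y\sim d_{-2}$, because otherwise $(y,x)$, $(d_1,d_2)$, $(d_{-1},d_{-2})$ is a spider at $d_0$.

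For $i\in\{-1,-3\}$, fact (M) provides a neighbour $w_i$ of $d_i$ which is joined to $x$ by a walk of length $2k-3$. In particular $w_i\not\sim y$. The pairs $(y,x)$, $(d_{-1},w_{-1})$, $(d_{-3},w_{-3})$ do not form a spider at $d_{-2}$. So some $w\in\{w_{-1},w_{-3}\}$ is adjacent to both $d_{-1}$ and $d_{-3}$. Likewise, $(y,x)$, $(d_1,d_2)$, $(d_{-1},w)$ is not a spider at $d_0$, and hence $w\sim d_1$. Finally $w\not\sim x$, since otherwise $xyd_0d_{-1}wx$ is a closed walk of length five. Replacing $d_{-2}d_{-1}d_0$ by $w$ in $D$ gives a shorter odd closed walk on which $x$ has no neighbour, a contradiction.
\end{proof}

\section{Proof of the main results}

We first deduce Theorem~\ref{thm:structure} from Lemmas~\ref{lem:tetra} and~\ref{lem:dominate}. The last step of the proof is the usual potential argument for circular colourings (see Minty~\cite{Mi} and Goddyn, Tarsi, and Zhang~\cite{GTZ}).

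\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $G\in\cG$. By Lemma~\ref{lem:tetra} we may assume that there is no tetrahedron in $G$, and we shall verify (i). We may also assume that $G$ is not bipartite. Fix a vertex $z$. By Lemma~\ref{lem:dominate}, $V(G)$ splits into independent sets $S=N(z)$, $X$, and $Y$. For an edge traversed from $u$ to $v$, let $\omega(u,v)$ be $1$ if $u\in S$ and $v\in X$, be $-1$ if $u\in X$ and $v\in S$, and be $0$ otherwise. Extend $\omega$ additively to walks, and write $|W|$ for the length of a walk $W$.

The edges with $\omega=0$ are those between $Y$ and its complement. Hence $\omega(W)\equiv|W|\pmod2$ for every closed walk $W$. Moreover,
\begin{equation}\label{eq:wind}
 |W|\ge(2k-1)\,\omega(W)\,.
\end{equation}
To see this, cut $W$ at its visits to $S$. Every piece has $\omega\le1$. A piece with $\omega=1$ leaves $S$ towards $X$ and returns from $Y$, so its length is odd. Its ends are adjacent to $z$, so this length is at least $2k-1$.

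Let $\varrho$ be the maximum of $\omega(W)/|W|$ over all closed walks of positive length. It is attained by a cycle, and it is positive because $G$ has an odd cycle. Let $C$ be a shortest closed walk attaining $\varrho$, and put $p=|C|$ and $s=\omega(C)\geq1$. Let $x$ be a vertex with the largest number $t$ of neighbours on $C$. Then $p\,\delta(G)\le tn$, and $t\ge s+1$ by~\eqref{eq:wind} and (D).

The neighbours of $x$ cut $C$ into segments of lengths $p_1,\dots,p_t\ge2$. Closing the $j$th segment through $x$ gives a closed walk with some value $s_j$ of $\omega$, and $\sum_js_j=s$. If instead we replace this segment in $C$ by the path of length two through $x$, we obtain a closed walk of length $p-p_j+2$ with $\omega=s-s_j$. By the choice of $\varrho$, the inequality $s_j\le0$ therefore forces $s_j=0$ and $p_j=2$. This happens for at most one $j$. Indeed, replacing two such segments would give a closed walk of length $p$ which attains $\varrho$ and visits $x$ twice, and one of its two parts would contradict the choice of $C$.

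It follows that $t=s+1$, that one segment has length two, and that all others have $s_j=1$. The latter are odd and so have length at least $2k-1$. Thus $p\ge(2k-1)s+2=N_{s+1}$, which gives
\[
 \delta(G)\le\frac{(s+1)n}{N_{s+1}}\qquad\text{and}\qquad\varrho\le\frac{s}{(2k-1)s+2}\,.
\]

Now let $\delta(G)>\ell n/N_\ell$, and put $d=\ell-2$ and $N=N_{\ell-1}=(2k-1)d+2$. By~\eqref{eq:ratio} we have $d\ge s$, and hence $\varrho\le d/N$. The function $\omega'(u,v)=\omega(u,v)+\mathbf 1_Y(v)-\mathbf 1_Y(u)$ is antisymmetric, is odd on every edge, and agrees with $\omega$ on closed walks. Let the step from $u$ to $v$ cost $\frac12(d-N\omega'(u,v))$. This is an integer, since $N\equiv d\pmod 2$. No closed walk has negative cost, so the minimum cost $h(v)$ of a walk from $z$ to $v$ is well defined. For every edge $uv$ we have
\[
 -\frac d2\le h(v)-h(u)+\frac N2\,\omega'(u,v)\le\frac d2\,.
\]
As $\omega'(u,v)$ is odd, $h(v)-h(u)$ is congruent modulo $N$ to an integer between $\frac12(N-d)$ and $\frac12(N+d)$. So $h$, taken modulo $N$, is a homomorphism from $G$ into $F_{\ell-1,k}$.
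\end{proof}

It remains to determine which minimum degrees are compatible with alternative (ii).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=2k-2$ for odd $k$ and $\tau=2k-\frac43$ for even $k$. By~\eqref{eq:ratio}, $\ell\le L_k$ is equivalent to $\ell/N_\ell\ge1/\tau$.

\smallskip
\noindent\emph{Weights.}
Let $a+b+c=2k+1$. Then $T(a,b,c)$ has $4k$ vertices, and every arc is as long as the opposite spoke. Give the four vertices of degree three a weight $\xi\in[0,1]$. Along each spoke and each arc use the periodic sequence of weights $\xi,\eta,1-\xi,1-\eta,\xi,\dots$, where $\eta\in[0,1]$ is the same for a spoke and the opposite arc. This sequence reads the same from both ends in each of the following cases:
\begin{itemize}
\item the length is $0$ modulo $4$ and $\eta=\frac12$;
\item the length is $1$ modulo $4$ and $\eta=\xi$;
\item the length is $2$ modulo $4$ and $\xi=\frac12$;
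\item the length is $3$ modulo $4$ and $\eta=1-\xi$.
\end{itemize}
If, in addition, the three values of $\eta$ sum to one, then every neighbourhood has weight one. Summing over all neighbourhoods then shows that the total weight is $2k-2\xi$. We use the following choices.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 (a,b,c)\bmod4&\xi&\text{values of }\eta&\text{total weight}\\ \hline
 (3,3,3)&\frac23&\frac13,\frac13,\frac13&2k-\frac43\\
 (1,1,3)&0&0,0,1&2k\\
 (1,0,0)&0&0,\frac12,\frac12&2k\\
 (1,2,2)&\frac12&\frac12,\frac14,\frac14&2k-1\\
 (3,0,2)&\frac12&\frac12,\frac12,0&2k-1\\ \hline
 (3,3,1)&1&0,0,1&2k-2
\end{array}
\]
For even $k$ we have $a+b+c\equiv1\pmod4$, and the first five rows cover all cases up to order.

\smallskip
\noindent\emph{The case $\ell\le L_k$.}
Adding edges, we may assume that $G\in\cG$. By Theorem~\ref{thm:structure} it suffices to show that alternative (ii) implies $\delta(G)\le n/\tau$. Let $T$ be as in (ii). We find non-negative weights $w$ on $V(T)$, with total at least $\tau$, such that every $N_T(t)$ has weight at most one.

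For odd $k$, give weight $0$ to one neighbour of each vertex of degree three, and weight $\frac12$ to the at least $4k-4$ other vertices. For even $k$ and $a+b+c=2k+1$, use the table. For even $k$ and $a+b+c=2k$, identifying the two neighbours of $\alpha$ on the rim turns $T$ into $T(a+1,b,c)$. We use the weights of that graph, where one of the two identified vertices receives the weight of their common image and the other receives $0$. In all cases (ii) gives
\[
 \tau\,\delta(G)\le\sum_{t\in V(T)}w(t)\,|N_G(t)|=\sum_{x\in V(G)}w\big(N_G(x)\cap V(T)\big)\le n\,.
\]

\smallskip
\noindent\emph{The case $\ell>L_k$.}
Here we follow~\cite[Section~5]{ES}. The graph $T=T(3,3,2k-5)$ has odd girth $2k+1$, as its odd cycles are the faces and the rim. The first or the last row of the table gives weights $w$ on $T$ with total $\tau$. Replace every vertex $t$ by an independent set of size $3Mw(t)+1$, and every edge by a complete bipartite graph. The resulting graph has odd girth $2k+1$, order $n=3M\tau+4k$, and minimum degree at least $3M$. Since $\ell/N_\ell<1/\tau$, it satisfies the degree condition for large integers $M$.

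Finally, $T$ is not homomorphic to any $F_{m,k}$ (cf.~\cite[Lemma~5.2]{ES}). To see this, place the vertex $i$ of $F_{m,k}$ at $i/N_m\in\mathbb R/\ZZ$ and put $\sigma=\frac1{2(2k-1)}$. Along an edge the position changes by $\frac12$, up to an error smaller than $\sigma$. The three vertices of $T$ at distance two from the centre would be mapped to points at distance less than $2\sigma$ from the image of the centre. So two of these points would be less than $2\sigma$ apart. But they are joined by a walk of length $2k-3$, and hence their distance exceeds $\frac12-(2k-3)\sigma=2\sigma$.
\end{proof}

\section{Concluding remarks}

\subsection*{Comparison with triangle-free graphs}
The last paragraph of the proof applies to every $T(a,b,c)$, so the two alternatives of Theorem~\ref{thm:structure} exclude each other. For $k\ge4$ these subdivisions of $K_4$ thus play the role which the Gr\"otzsch graph plays in the theorem of Chen, Jin, and Koh~\cite{CJK} on triangle-free graphs with minimum degree bigger than $n/3$.

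\subsection*{Open questions}
Theorem~\ref{thm:structure} does not give a complete description of the graphs in alternative (ii). Their minimum degree lies between $\frac n{2k-1}$ and $\frac n{2k-2}$ for odd $k$, and between $\frac n{2k-1}$ and $\frac{3n}{6k-4}$ for even $k$. Is there an explicit family of graphs of odd girth $2k+1$ into which all of them map? These graphs are $3$-colourable for large $k$ by~\cite{BFMPS}, and we do not know whether this holds for every $k\ge4$.

\end{document}
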